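\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\oo}{\mathsf{o}}\newcommand{\vv}{\mathsf{v}}\newcommand{\dd}{\mathsf{d}}
\newcommand{\Gf}{G^{\mathrm{full}}}\newcommand{\lf}{\lambda^{\mathrm{full}}}
\newcommand{\htop}{h^{\mathrm{top}}}\newcommand{\eps}{\epsilon}

\title[Universality of curve separation]{Universality of curve separation in half-space polymers and last passage percolation}
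\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the line ensembles of half-space directed polymers and last passage percolation with general i.i.d.\ bulk weights and general i.i.d.\ diagonal weights. We prove that whenever the diagonal raises the free energy, exactly one curve separates. Outside of degenerate cases caused by possible corners or flat pieces of the limit shape, this curve has Brownian fluctuations, and the $(k+1)$-st curve differs from the $k$-th curve of the full-space model by a tight random variable. Convergence of the lower curves to the Airy line ensemble therefore follows from the same statement in full space. In particular, in the bound phase of the half-space log-gamma polymer the top curve converges to a Brownian motion and the remaining curves converge to an independent Airy line ensemble. This confirms predictions of Dimitrov and Zhou. The comparison with full space uses no integrability.
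\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{Half-space polymers and last passage percolation}\label{S1.1}
Let $(\omega_{i,j}: i,j\in\Z)$ be i.i.d.\ non-constant random variables, and let $(\zeta_i:i\in\Z)$ be an independent i.i.d.\ sequence. Our standing assumption is that both laws have finite moments of all orders. The {\em symmetrized environment} is given by $w_{i,j}=w_{j,i}=\omega_{i,j}$ for $i<j$ and $w_{i,i}=\zeta_i$. To treat polymers and last passage percolation (LPP) together, we write
\[
\bigoplus_a x_a=\log\sum_a e^{x_a}\quad\text{(polymer)},\qquad\qquad \bigoplus_a x_a=\max_a x_a\quad\text{(LPP)},
\]
and fix one of the two meanings throughout. Other temperatures are obtained by rescaling the weights. For $k\le\min(m,n)$ set
\begin{equation}\label{Eq.G}
G_k(m,n)=\bigoplus_{\pi_1,\dots,\pi_k}\ \sum_{a=1}^k\sum_{x\in\pi_a}w_x,\qquad \lambda_k(m,n)=G_k(m,n)-G_{k-1}(m,n),
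\end{equation}
where $G_0=0$ and the $\pi_a$ are disjoint up-right paths from $(1,a)$ to $(m,n-k+a)$. The curves $m\mapsto\lambda_k(m,N)$ for $m\le N$, linearly interpolated, form the {\em half-space line ensemble}. Replacing $w$ by $\omega$ defines the full-space quantities $\Gf_k$ and $\lf_k$ on the same probability space.

For geometric weights with parameter $q^2$ in the bulk and $cq$ on the diagonal, LPP is exactly solvable. Baik and Rains \cite{BR01} found that $\lambda_1(N,N)$ has a phase transition at $c=1$. Dimitrov and Zhou \cite{DZ25} determined what happens to the whole ensemble when $c>1$. To the right of a point $\kappa_0N$ the top curve leaves the others and becomes Brownian, and $(\lambda_2,\lambda_3,\dots)$ converges to the Airy line ensemble. Their proof rests on a Pfaffian correlation kernel. They predicted the same behavior for a broad class of models, and singled out the log-gamma polymer, for which no such kernel is known. They also raised the problems of treating general directed polymers and of describing the optimal paths, see \cite[Sections 1.1, 1.2 and 1.4]{DZ25}. These problems are the subject of the present paper.

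The macroscopic picture is determined by the deterministic limits
\[
h(\kappa)=\lim_{N\to\infty}N^{-1}\lf_1(\lfloor\kappa N\rfloor,N),\qquad \mu=\lim_{N\to\infty}N^{-1}\lambda_1(N,N).
\]
The function $h$ is concave and extends continuously to $[0,1]$, and $\mu\ge h(1)$, see Section \ref{S2.2}. We call the model {\em supercritical} if $\mu>h(1)$. This is also known as the bound phase, and it occurs as soon as $\E\zeta_1$ is large. In this case we set
\begin{equation}\label{Eq.Rho}
\rho=\max_{\kappa\in[0,1)}\frac{h(\kappa)-\mu\kappa}{1-\kappa},\qquad
\htop(\kappa)=\begin{cases}h(\kappa)&\kappa\le\kappa_0,\\ \mu\kappa+\rho(1-\kappa)&\kappa\ge\kappa_0,\end{cases}
\end{equation}
where $\kappa_0$ is the largest maximizer. Thus $\htop$ follows the tangent to $h$ through the point $(1,\mu)$, and $\htop>h$ on $(\kappa_0,1]$. If $\mu=h(1)$ we set $\kappa_0=1$ and $\htop=h$.

\subsection{Main results}\label{S1.2}
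Our first result says that the diagonal never lifts more than one curve.

\begin{theorem}\label{Thm.LLN}
For every $\kappa\in(0,1]$ and $k\ge2$, almost surely
\[
N^{-1}\lambda_1(\lfloor\kappa N\rfloor,N)\to\htop(\kappa)\qquad\text{and}\qquad N^{-1}\lambda_k(\lfloor\kappa N\rfloor,N)\to h(\kappa).
\]
\end{theorem}

Some statements below refer to the following two conditions. They concern only the full-space model.

\begin{definition}\label{Def.AB}
Condition (A) holds if $h$ is strictly concave and differentiable on $(0,1)$, and for each $\kappa\in(0,1)$ there are $a,b>0$ such that
\begin{equation}\label{Eq.A}
N^{-1/3}\Big(\lf_i(\lfloor\kappa N\rfloor+tN^{2/3},N)-h(\kappa)N-h'(\kappa)tN^{2/3}\Big)\Rightarrow a\big(\mathcal A_i(bt)-b^2t^2\big).
\end{equation}
Here $\mathcal A$ is the Airy line ensemble \cite{CH14}, and the topology is that of uniform convergence on compact sets of $(i,t)\in\N\times\R$.

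Condition (B) holds if there is $\chi\in(0,1/2)$ such that $\PP(|\lf_1(m,N)-Nh(m/N)|>N^\chi)=O(N^{-p})$ for every $p$, uniformly for $m/N$ in compact subsets of $(0,1)$.
\end{definition}

The next theorem describes the top curve, and is proved in Section \ref{S4}.

\begin{theorem}\label{Thm.Top}
Suppose that the model is supercritical and that the maximizer in (\ref{Eq.Rho}) is unique. Put $s(t)=(t-\kappa_0)/(1-\kappa_0)$, and let $B$ be a standard Brownian motion. There is $\sigma>0$ such that
\[
N^{-1/2}\big(\lambda_1(tN,N)-\E\lambda_1(tN,N)\big)\Rightarrow\sigma B_{s(t)},\qquad t\in(\kappa_0,1],
\]
in the finite-dimensional sense. If (B) holds, then $N^{-1/2}(\lambda_1(tN,N)-N\htop(t))$ converges to the same limit in $C((\kappa_0,1))$.
\end{theorem}

For a given bulk law, the uniqueness assumption excludes at most countably many values of $\mu$. For the lower curves we need a similar restriction on the direction.

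\begin{definition}\label{Def.Reg}
A point $\kappa\in(\kappa_0,1)$ is {\em regular} if there are $\kappa_0<\kappa_1<\kappa_2<\kappa<\kappa_3<1$ such that $h$ is differentiable at $\kappa_1,\kappa_2,\kappa,\kappa_3$ with four distinct derivatives. A point $\kappa\in(0,\kappa_0)$ is {\em free} if $h$ is differentiable at $\kappa$ and $h(\kappa)+(1-\kappa)h'(\kappa)>\mu$.
\end{definition}

If $h$ is strictly concave and differentiable, then all points of $(\kappa_0,1)$ are regular and all points of $(0,\kappa_0)$ are free. For an arbitrary bulk law we have $h'(0+)=\infty$. Hence every point of differentiability $\kappa$ such that $h$ is not affine on $[\kappa,1]$ is regular once $\mu$ is large, and such points exist.

The following theorem is the central result of the paper. It requires neither (A) nor (B), and is proved in Section \ref{S6.3}.

\begin{theorem}\label{Thm.Bot}
Fix $k\ge1$ and integers $m_N$ with $m_N/N\to\kappa$.
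\begin{enumerate}
\item[(a)] If $\kappa$ is regular, then the sequence $\lambda_{k+1}(m_N,N)-\lf_k(m_N,N)$ is tight.
\item[(b)] If $\kappa$ is free, then the sequence $\lambda_{k}(m_N,N)-\lf_k(m_N,N)$ is tight.
\item[(c)] Let $\kappa$ be regular. Sample the paths in $G_{k+1}(m_N,N)$ from the polymer measure, or in LPP take any maximizing family. The largest value of $i+j$ at which one of the upper $k$ paths has a vertex $(i,j)$ with $i\ge j$ (zero if there is none) is tight. If the maximizer in (\ref{Eq.Rho}) is unique, then in probability the lowest path last visits the diagonal at $(s(\kappa)+o(1))(N,N)$, and stays within $o(N)$ of the diagonal until then.
\end{enumerate}
\end{theorem}

Under (A) the comparison is uniform enough to transfer functional limits.

\begin{theorem}\label{Thm.Airy}
Assume (A), and let the diagonal law be arbitrary. For $\kappa\in(\kappa_0,1)$, the convergence (\ref{Eq.A}) holds with $\lambda_{i+1}$ in place of $\lf_i$. It holds jointly with the convergence in Theorem \ref{Thm.Top}, with $\mathcal A$ and $B$ independent. For $\kappa\in(0,\kappa_0)$, it holds with $\lambda_i$ in place of $\lf_i$.
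\end{theorem}

\begin{remark}
By Theorem \ref{Thm.Bot}(a), at a regular point the lower curves have a finite-dimensional Airy limit if and only if the full-space curves do. So the convergence assumption in (A) cannot be removed without proving full-space Airy fluctuations for the given bulk law.
\end{remark}

Combining these results with known full-space theorems gives the following unconditional statement, proved in Section \ref{S6.4}. We write $\psi$ for the digamma function.

\begin{theorem}\label{Thm.LG}
The conclusions of Theorem \ref{Thm.Airy} hold, for every diagonal law, for LPP with geometric or exponential bulk weights and for the polymer with $e^{-\omega}\sim\mathrm{Gamma}(2\theta)$.

In particular, consider the half-space log-gamma polymer, where also $\frac12e^{-\zeta}\sim\mathrm{Gamma}(\theta+\alpha)$, with $\alpha\in(-\theta,0)$. Then $\kappa_0=\psi'(\theta-\alpha)/\psi'(\theta+\alpha)$, and $N^{-1/2}(\lambda_1(tN,N)-N\htop(t))\Rightarrow\sigma B_{s(t)}$ in $C((\kappa_0,1))$. For each $\kappa\in(\kappa_0,1)$ the curves $(\lambda_{i+1})_{i\ge1}$, scaled as in (\ref{Eq.A}), converge to $a(\mathcal A_i(bt)-b^2t^2)$, where $\mathcal A$ is independent of $B$ and $a,b$ are given by (\ref{Eq.ab}).
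\end{theorem}

\subsection{Main ideas and paper outline}\label{S1.3}
We work directly with paths, and show that $G_{k+1}=G_1+\Gf_k+O(1)$. Section \ref{S2} collects standard estimates. In Section \ref{S3} we prove a deterministic inequality, which says that among any number of disjoint paths in a symmetric environment only one can profit from the diagonal. This gives Theorem \ref{Thm.LLN}. In Section \ref{S4} we split the top curve into a nearly additive contribution from the diagonal and a bulk contribution with fluctuations $o(N^{1/2})$.

Concentration inequalities for general weights are blind below the scale $N^{1/2}$, whereas Theorem \ref{Thm.Bot} requires control of $k$ disjoint paths down to distance $O(1)$ from their endpoints. We obtain it in Section \ref{S5}. By planarity, the increments of the $k$-path free energy along a ray are dominated by a stationary sequence whose mean is almost as small as superadditivity allows. The maximal ergodic inequality then handles all scales at once. In Section \ref{S6} we conclude that the bound path and the $k$ bulk paths occupy disjoint regions, except at bounded distance from the corners.

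\subsection{Related works and future directions}\label{S1.4}
For solvable geometric LPP, the Airy limits in Theorem \ref{Thm.Airy} are due to \cite{DZ25} for $\kappa>\kappa_0$ and to \cite{Z25} for $\kappa<\kappa_0$. For the log-gamma polymer, the depinning transition was established in \cite{BW23,IMS22}. Das and Zhu \cite{DaZ24} showed that the first two curves separate near the diagonal, but did not identify a limit for the lower curves. (They read the array $\lambda_k(m,n)$ along a staircase, while we follow \cite{DZ25} and use a row.) For general weights, Ginsburg \cite{Gin} proved pinning and a central limit theorem for one path ending within $o(N^{1/2})$ of the diagonal, and Proposition \ref{Prop.Diag} is a functional version of that theorem. Zhang \cite{Zha26} used a coupling with full space to study single paths in the exponential and log-gamma models when the attraction is too weak to be felt.

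Several of our tools are borrowed. The even/odd splitting in Proposition \ref{Prop.One} is in the spirit of Ciucu's factorization theorem \cite{Ciu97}, and a related inequality for pairs of paths appears in \cite[Section 3]{DaZ24}. Section \ref{S4.2} combines the averaging of \cite{BKS03} with a Bernoulli encoding as in \cite{DHS15}. Section \ref{S5} is a finite-volume, multi-path counterpart of Busemann function arguments from \cite{DH14,JR20}, and one of its steps is the slow decorrelation argument of \cite{CFP12}.

We do not treat the lower curves at $\kappa_0$, at points that are neither regular nor free, or in the window $N-m=O(N^{2/3})$. The limit near the diagonal for solvable geometric LPP was found in \cite{DDY26}, and it would be natural to extend that result to general diagonal weights.

\section{Preliminary estimates}\label{S2}
This section fixes notation and records laws of large numbers and a monotonicity property.

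\subsection{Definitions}\label{S2.1}
Let $e_1,e_2$ be the coordinate vectors, $\one=(1,1)$, $\dd=(-1,1)$ and $|x|=|x_1|+|x_2|$. The {\em time} of $x$ is $x_1+x_2$. We write $x\le y$ for the coordinatewise order. We write $x\preceq y$ if $y$ is weakly north-west of $x$, that is, $y_1\le x_1$ and $y_2\ge x_2$. The {\em fold} of $x$ is $\hat x=(\min(x_1,x_2),\max(x_1,x_2))$. An event holds {\em with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-p})$ for every $p$, where $n$ (or $N$) is the scale under discussion. Constants $C,c>0$ may depend on the weight laws and on fixed parameters such as $k$, $\kappa$ and $\eps$.

A {\em $k$-point} $\bx=(x^1,\dots,x^k)$ consists of distinct lattice points of equal time, listed from south-east to north-west. The {\em free energy} of a class of path families is the $\bigoplus$ of their weights. Let $F(\bx,\by)$ and $S(\bx,\by)$ be the free energies of disjoint paths from $x^a$ to $y^a$, in the environments $\omega$ and $w$ respectively, with the weights at $\bx$ omitted. Both are superadditive under concatenation. Put
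\[
[u]=(u,u+\dd,\dots,u+(k-1)\dd),\qquad F_k(u,v)=F([u],[v]),\qquad f_k(v)=\E F_k(0,v).
\]

Let $v=(m,N)$. Every family in (\ref{Eq.G}) fills a triangle at each of the two corners, so
\begin{equation}\label{Eq.Corner}
\Gf_k(v)=F_k\big((k,1),v-(k-1)e_2\big)+\big(k^2\text{ weights within distance $k$ of $\one$ or $v$}\big).
\end{equation}
For a $k$-point $\by$ in $[1,m]\times[1,N]$, we write the free energy of the families in $\Gf_k(v)$ through $\by$ as $F(\oo,\by)+F(\by,\vv)$. The first term is the part up to and including $\by$, and $S(\oo,\by)$ is defined likewise. Both terms are finite. Indeed, the paths going from $(1,a)$ first right and then up to $y^a$ are disjoint, and the other corner is symmetric.

A subclass of path families is {\em light} if its free energy is at most the total free energy minus $2$. Removing up to three light classes lowers the total by at most $1$.

\subsection{Shape estimates}\label{S2.2}
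We use the following known facts.

\begin{proposition}\label{Prop.Known}
(i) There is a continuous, concave, symmetric, $1$-homogeneous function $g$ on $\R_{\ge0}^2$ such that almost surely $\max_{x\ge0,|x|=n}|F(0,x)-g(x)|=o(n)$. In particular $h(\kappa)=g(\kappa,1)$.

(ii) If $A_x\ge0$ are i.i.d., then $\E\max_\pi\sum_{x\in\pi}A_x\le Cn\|A_0\|_3$. Here $\pi$ ranges over up-right paths in a box of side $n$, and $C$ is universal.

(iii) We have $h'(0+)=\infty$, and hence $\kappa_0>0$.
\end{proposition}

For LPP, (i) and (iii) are proved in \cite{Mar04}. So is (ii), with $\int_0^\infty\PP(A_0>s)^{1/2}ds\le3\|A_0\|_3$ on the right. For polymers, (i) is in \cite{RS14} and \cite[Section 2]{JR20}. Statement (iii) for polymers follows from the LPP case, since $h$ increases and $h(0)=\E\omega_0$ is unchanged.

\begin{lemma}\label{Lem.Conc}
Fix $k$ and $\delta>0$. Let $X=\bigoplus_\pi(c_\pi+\text{weight of }\pi)$, in either environment. Here $\pi$ ranges over a non-empty deterministic class of $k$-tuples of paths in a box of side $n$, and the $c_\pi$ are constants. Then $|X-\E X|\le n^{1/2+\delta}$ w.o.p., uniformly in these data. If $k=1$, then $\Var X\le Cn$.
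\end{lemma}
\begin{proof}
Truncating the weights at $\pm n^{\delta/2}$ leaves $X$ unchanged w.o.p.\ and changes $\E X$ by $o(1)$. Distinct antidiagonals are independent in both environments, and resampling one of them changes the truncated $X$ by at most $2kn^{\delta/2}$. The bounded differences inequality gives the first claim.

Let $k=1$, and let $q_y$ be the probability that the path collects the variable $w_y$, where $y_1\le y_2$. This probability is taken under the polymer measure, or in LPP under the uniform measure on maximizers. By convexity, replacing $w_y$ by an independent copy $w_y'$ lowers $X$ by at most $q_y|w_y-w'_y|$. The Efron--Stein inequality gives $\Var X\le\E\sum_yq_y(w_y-w_y')^2$. The diagonal terms contribute $O(n)$, and so do the others, by Proposition \ref{Prop.Known}(ii) applied to folded paths. The case of $\omega$ is the same.
\end{proof}

It follows that $f_1(x)=g(x)+o(|x|)$. By superadditivity and Proposition \ref{Prop.Known}(ii), the limit $\mu=\lim n^{-1}\E S(0,n\one)$ exists and is finite, and by Lemma \ref{Lem.Conc} it agrees with the constant in Section \ref{S1.1}. The {\em $L$-tube} of a segment is the set of points $p+t\dd$ with $p$ on the segment and $|t|\le L$.

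\begin{lemma}\label{Lem.Tube}
For $\eps>0$ there are $L,C$ with the following properties. For all $x\le y$, the paths of $F(x,y)$ in the $L$-tube of the segment from $x$ to $y$ have expected free energy at least $g(y-x)-\eps|y-x|-C$. The paths of $S(0,n\one)$ in the $L$-tube of the diagonal have expected free energy at least $(\mu-\eps)n-C$.
\end{lemma}
\begin{proof}
On every $n_0$-th antidiagonal, mark the lattice point obtained by rounding down the second coordinate of the segment. Paths through all marks stay in the $(n_0+1)$-tube. Since $f_1=g+o(|\cdot|)$ and $g$ is continuous and homogeneous, each full block has mean $n_0g(y-x)/|y-x|+o(n_0)$, uniformly in the direction. Take $n_0$ large. For $S$, use the marks $jn_0\one$.
\end{proof}

Applying the first statement to a tube that is parallel to the diagonal and above it shows that $\gamma:=\mu-g(\one)\ge0$.

\begin{lemma}\label{Lem.Shape}
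There is $C_0$ such that for each $k$ and $\eps>0$ the following statements hold w.o.p.\ in the box $z+[-n,n]^2$, uniformly in $z\in\Z^2$.
\begin{enumerate}
\item[(a)] Each weight has absolute value at most $\eps n$, and $\sum_{x\in\pi}(|\omega_x|+|w_x|)\le C_0n$ for each path $\pi$.
\item[(b)] $|F(x,y)-g(y-x)|\le\eps n$ for all $x\le y$, and $|S(s\one,t\one)-\mu(t-s)|\le\eps n$ for all $s\le t$.
\item[(c)] $F(\bx,\by)\ge\sum_ag(y^a-x^a)-\eps n$ for all $k$-points with $y^a-x^a\ge\eps n\one$ for every $a$.
\end{enumerate}
Moreover, $f_k(x)=kg(x)+o(|x|)$ uniformly for $x_1/x_2$ in compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
The bound on single weights follows from the moment assumption. For the rest, by Lemma \ref{Lem.Conc} and a union bound it is enough to estimate expectations, and only (c) is new. Take $L$ from Lemma \ref{Lem.Tube}. Let the first $3kL$ steps of path $a$ consist of $3(a-1)L$ up steps followed by right steps. Let its last $3kL$ steps consist of up steps followed by $3(a-1)L$ right steps. These pieces are disjoint, and the $L$-tubes of the segments that join them are disjoint too. Lemma \ref{Lem.Tube} now gives the lower bound. The last claim follows from this and $f_k\le kf_1$.
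\end{proof}

Let $\Theta_\eps(z)$ be the least $n_0\ge1/\eps$ such that (a)--(c) hold for all $n\ge n_0$. Each moment of $\Theta_\eps(z)$ is bounded uniformly in $z$. We write $\Theta(z)$ for $\Theta_{\eps'}(z)$, with $\eps'$ sufficiently small in terms of the constants fixed in the argument at hand.

\subsection{Monotonicity}\label{S2.3}
The next lemma is the usual path crossing inequality, in a form valid for several paths and both temperatures.

\begin{lemma}\label{Lem.Quad}
Let $u\preceq u'$ and $v\preceq v'$, with $u,u'\le v,v'$. Then
\begin{equation}\label{Eq.Quad}
F_k(u,v')+F_k(u',v)\le F_k(u,v)+F_k(u',v').
\end{equation}
Suppose also that $u,u'$ have equal time, and let $U\subset\Z^2$ satisfy $U+\dd\subset U$. If $F(\cdot,\cdot\,;U)$ denotes the free energy of single paths that meet $U$, then
\begin{equation}\label{Eq.Mono}
F(u,v;U)-F(u,v)\le F(u',v;U)-F(u',v).
\end{equation}
\end{lemma}
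\begin{proof}
Extend all paths to a common time interval. Use vertical rays before $[u]$ and after $[v']$, and horizontal rays before $[u']$ and after $[v]$. Take a family $\pi$ from $[u]$ to $[v']$ and a family $\pi'$ from $[u']$ to $[v]$. Form their maximum and minimum for $\preceq$, separately for each time and each index. Both are families of disjoint paths. By the choice of rays, the maximum is an extended family from $[u']$ to $[v']$, and the minimum is an extended family from $[u]$ to $[v]$. The total weight is preserved, and the weights of the rays cancel. For LPP this proves (\ref{Eq.Quad}).

For polymers we apply the four functions theorem \cite{AD78}: if non-negative functions on a finite distributive lattice satisfy $\phi_1(\pi)\phi_2(\pi')\le\phi_3(\pi\vee\pi')\phi_4(\pi\wedge\pi')$, then $\sum\phi_1\sum\phi_2\le\sum\phi_3\sum\phi_4$. The proof of (\ref{Eq.Mono}) is the same with $v'=v$ and no rays, because $\pi\vee\pi'$ meets $U$ whenever $\pi$ does.
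\end{proof}

\section{Only one path is bound to the diagonal}\label{S3}
Here we prove the inequality that underlies curve separation, and deduce Theorem \ref{Thm.LLN}.

\subsection{A deterministic inequality}\label{S3.1}

\begin{proposition}\label{Prop.One}
For every realization of the weights and all $r$-points $\bx,\by$,
\[
S(\bx,\by)\le\log(4^rr!)+\max_{a,\varsigma}\Big[S(\hat x^a,\hat y^{\varsigma(a)})+\sum_{b\ne a}F(\hat x^b,\hat y^{\varsigma(b)})\Big],
\]
where $\varsigma$ ranges over permutations of $\{1,\dots,r\}$.
\end{proposition}
\begin{proof}
It suffices to treat polymers, since the LPP case follows by multiplying all weights by a constant that tends to infinity. Let $Z=e^S$, let $y^*$ be the mirror image of $y$ in the diagonal, and put
\[
Z^\pm(x,y)=\tfrac12\big(Z(x,y)\pm Z(x,y^*)\big).
\]
Let $Z^\circ(x,y)$ be the partition function of paths from $\hat x$ to $\hat y$ with no diagonal vertex. It is bounded by both $e^{F(\hat x,\hat y)}$ and $Z(\hat x,\hat y)$. The reflection principle gives $|Z^-|=Z^\circ/2$ and $Z^+(x,y)\le Z(\hat x,\hat y)$.

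By folding, $2Z^+(x,y)$ is the partition function of paths from $\hat x$ to $\hat y$ in the half-plane $\{i\le j\}$, with an extra factor $2$ for each diagonal vertex, endpoints included. By the Lindstr\"om--Gessel--Viennot lemma, a minor of $(2Z^+(x^a,y^b))$ is either zero or, up to sign, a partition function of disjoint paths in this half-plane. Only the south-easternmost of these paths can touch the diagonal. So a non-empty minor of $Z^+$ is bounded in absolute value by a product over a matching of its rows and columns, in which one factor is $Z^+$ and the others are $Z^\circ$.

The same lemma gives
\[
e^{S(\bx,\by)}=\det(Z^++Z^-)=\sum_{|I|=|J|}\pm\det Z^+_{I,J}\,\det Z^-_{I^c,J^c}.
\]
Bound the minors of $Z^+$ as above, and expand the minors of $Z^-$ over permutations. We obtain at most $4^rr!$ terms, each bounded by the exponential of the maximum in the statement.
\end{proof}

For $0\le y_1\le y_2$ put
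\[
\Phi(y)=\max_{0\le s\le y_1}\big[\mu s+g(y-s\one)\big]=y_2\htop(y_1/y_2).
\]
The equality holds because $\htop$ is the least concave majorant of $h$ and the point $(1,\mu)$. Since $g$ is superadditive, $\Phi(y)-g(y)\le\gamma|y|/2$. Splitting a path at its last diagonal vertex and using Lemma \ref{Lem.Shape} gives $S(0,y)\le\Phi(y)+\eps|y|$ when $|y|\ge\Theta(0)$. Now apply Proposition \ref{Prop.One} with $\bx=[(r,1)]$, and use $S(\hat x,\hat y)\le S(0,\hat y)-S(0,\hat x)$. For each $\eps>0$ and every $r$-point $\by$ of time $\tau\ge\Theta(0)$, we get
\begin{equation}\label{Eq.One}
S(\oo,\by)\le\sum_ag(y^a)+\max_a(\Phi-g)(\hat y^a)+\eps\tau\le\sum_ag(y^a)+\gamma\tau/2+\eps\tau.
\end{equation}

\subsection{Proof of Theorem \ref{Thm.LLN}}\label{S3.2}
Let $v=(m,N)$ with $m/N\to\kappa$, where $m=N$ if $\kappa=1$. We show that for $k\ge0$ and $\eps>0$,
\begin{equation}\label{Eq.LLN}
\big|G_{k+1}(v)-N\htop(\kappa)-kNh(\kappa)\big|\le\eps N\quad\text{w.o.p.}
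\end{equation}
The theorem then follows from the Borel--Cantelli lemma. The upper bound is (\ref{Eq.One}) with $r=k+1$ and $\by=[v-ke_2]$.

For the lower bound, take $L$ from Lemma \ref{Lem.Tube} for a small $\eps'$, and let $P=3(k+1)L$. For $0\le a\le k$ set $x^a=P\one+3aL\dd$ and $y^a=v-P\one+3aL\dd$. For $a\ge1$, confine path $a$ to the $L$-tube from $x^a$ to $y^a$. Confine path $0$ to the $L$-tubes from $x^0$ to $s\one$ and from $s\one$ to $y^0$, where $s-P$ is the integer part of a maximizer in $\Phi(y^0-x^0)$. If $\kappa=1$ we take $s\one=y^0$.

Tubes of different paths are disjoint. Those with $a\ge1$ lie above the diagonal, and so does the second tube of path $0$, apart from a bounded piece. Joining $\bx$ and $\by$ to the corners costs $O(1)$ in expectation. Hence $\E G_{k+1}(v)\ge N(\htop(\kappa)+kh(\kappa)-\eps/2)$ for large $N$, and Lemma \ref{Lem.Conc} finishes the proof.\qed

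\subsection{The bound path}\label{S3.3}
Suppose that $\gamma>0$, and define
\[
\ell^*(x)=\mu x_1+\rho(x_2-x_1),\qquad \Delta=\ell^*-g.
\]
The function $\Delta$ is convex and $1$-homogeneous, and $\Delta(\one)=\gamma$. By (\ref{Eq.Rho}) and convexity, it is non-negative on $\R^2_{\ge0}$, and vanishes at $x\neq0$ exactly when $x_1/x_2$ is a maximizer in (\ref{Eq.Rho}).

\begin{lemma}\label{Lem.Path}
Fix $\eps>0$ and consider the paths in $G_1(v)$, where $v=(m,N)$ and $m\le N$.
\begin{enumerate}
\item[(a)] If $t\ge\Theta(0)$, the paths whose successive visits to the diagonal include $s\one$ followed by $t\one$ have free energy at most $G_1(v)-\gamma(t-s)+\eps t$.
\item[(b)] If $N\ge\Theta(0)$, the paths that last visit the diagonal at $s\one$ and then visit $y$ have free energy at most $\ell^*(v)-\Delta(y-s\one)-\Delta(v-y)+\eps N$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the free energy is at most
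\[
G_1(s,s)+\big[F(s\one,t\one)+|\omega_{t,t}|+|\zeta_t|+\log2\big]+S(t\one,v),
\]
and $S(t\one,v)\le G_1(v)-G_1(t,t)$. In (b), it is at most $G_1(s,s)+F(s\one,y)+F(y,v)$. In both cases apply Lemma \ref{Lem.Shape}.
\end{proof}

\section{Weak convergence of the top curve}\label{S4}
In this section we prove Theorem \ref{Thm.Top}, whose assumptions are in force throughout. We study the diagonal and the bulk contributions separately, and combine them in Section \ref{S4.3}.

\subsection{The diagonal contribution}\label{S4.1}
Write $D(s,t)=S(s\one,t\one)$ and $W_N(s)=N^{-1/2}(D(0,\lfloor sN\rfloor)-\mu sN)$.

\begin{proposition}\label{Prop.Diag}
There is $\sigma>0$ such that $W_N\Rightarrow\sigma B$ uniformly on $[0,1]$. Moreover, up to an error that vanishes uniformly in probability, $W_N$ is a function of the $w_{i,j}$ with $|i-j|\le N^{0.6}$ and $i+j\ge N^{0.9}$.
\end{proposition}
\begin{proof}
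{\bf Step 1.} Let $D^\circ(s,t)$ be the free energy of the paths in $D(s,t)$ with no intermediate diagonal vertex. Decomposing according to the excursion that straddles $r$, we get for $a\le r\le b$
\[
0\le D(a,b)-D(a,r)-D(r,b)\le Y_r:=0\oplus\bigoplus_{s<r<t}\big[D^\circ(s,t)-D(s,r)-D(r,t)\big].
\]
By Lemma \ref{Lem.Shape}, the bracket is at most $-\gamma(t-s)/2$ if $t-s\ge\Theta(r\one)$, and at most $C\Theta(r\one)$ otherwise. So the identically distributed variables $Y_r$ have all moments. Consequently $|\E D(0,n)-\mu n|\le C$. Since $V(n)=\Var D(0,n)\le Cn$, we also get $V(n+n')\le V(n)+V(n')+C\sqrt{n+n'}$. By the de Bruijn--Erd\H{o}s extension of Fekete's lemma \cite{dBE52}, this implies that $V(n)/n$ converges to some $\sigma^2\ge0$.

Let $L=\lfloor N^{0.6}\rfloor$ and $X_j=D((j-1)L,jL)-\E D(0,L)$. These variables are i.i.d. By the above and Lemma \ref{Lem.Conc}, w.o.p.
\[
|X_1|\le N^{0.4}\qquad\text{and}\qquad\max_{n\le N}\Big|D(0,n)-\mu n-\sum_{1\le j\le n/L}X_j\Big|\le N^{0.45}.
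\]
Donsker's theorem for triangular arrays gives $W_N\Rightarrow\sigma B$. By Kolmogorov's inequality the blocks with $jL\le N^{0.9}$ may be dropped, which proves the second claim.

{\bf Step 2.} We show that $\sigma>0$. Choose $z_0<z_1$ such that $\{\omega_0\le z_0\}$ and $\{\omega_0\ge z_1\}$ have positive probability. Let $I\subset[1,n-1]$ be a set of $K$ consecutive integers, and put $D=D(0,n)$. Let $D^-$ and $D^+$ be the values of $D$ when the $\omega_{i,i+1}$, $i\in I$, are conditioned to be all at most $z_0$ and all at least $z_1$, respectively. We couple the weights monotonically, so that $D^-\le D\le D^+$.

A path that collects none of these $K$ weights has an excursion straddling $I$. By Step 1, if $K$ is a large constant, then with probability at least $1/2$ such paths have free energy at most $D-2\le D^+-2$. Every other path loses at least $z_1-z_0$ in passing from $D^+$ to $D^-$. Hence $\E D^+-\E D^-\ge c$, and so $\Var\E[D\mid\omega_{i,i+1},i\in I]\ge c'>0$, uniformly in $I$ and $n$. For disjoint sets $I$, these conditional expectations are, after centering, projections of $D$ onto orthogonal subspaces. Therefore $V(n)\ge c'\lfloor(n-1)/K\rfloor$.
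\end{proof}

\subsection{The bulk contribution}\label{S4.2}
For $v=(m,N)$ define
\[
\Psi(v)=\max_{m-N\le s\le m}\big[\mu s+F(s\one,v)\big].
\]
By Lemma \ref{Lem.Shape}, the term with index $s$ is w.o.p.\ equal to $\ell^*(v)-\Delta(v-s\one)$, up to an arbitrarily small multiple of $N$. Let $m/N$ stay in a compact subset of $(\kappa_0,1)$. Since $\Delta$ vanishes only in the direction $(\kappa_0,1)$, for each $\eps>0$ there is $c>0$ such that w.o.p.
\begin{equation}\label{Eq.Loc}
\mu s+F(s\one,v)\le\Psi(v)-cN\quad\text{for all $s\in[-2N,m]$ with }|s/N-s(m/N)|\ge\eps.
\end{equation}

\begin{proposition}\label{Prop.Bulk}
If $m/N\to\kappa\in(\kappa_0,1)$, then $\E|\Psi(v)-\E\Psi(v)|=o(N^{1/2})$.
\end{proposition}
\begin{proof}
{\bf Step 1.} Let $M=\lfloor N^{1/4}\rfloor$. For $0\le j<M$ set
\[
\Psi_j=\max_s\big[\mu s+F(s\one+j\dd,v+j\dd)\big],\qquad\Psi'=\max_s\big[\mu s+F((s-M)\one,v+M\one)\big],
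\]
with the same range of $s$ as in $\Psi(v)=\Psi_0$. Adding $4M$ steps to each path shows that $\Psi_j\le\Psi'+N^{0.3}$ w.o.p. Translating by $-M\one$ and using (\ref{Eq.Loc}) shows that $\E\Psi'\le\E\Psi_0+CM$. Since $\E\Psi_j=\E\Psi_0$, we get $\E|\Psi'-\Psi_j|\le CN^{0.3}$. It therefore suffices to prove that $X=M^{-1}\sum_j\Psi_j$ has variance $o(N)$.

Let $q^j_y$ be the probability that the path in $\Psi_j$, for the least maximizing $s$, collects $\omega_y$, as in the proof of Lemma \ref{Lem.Conc}. Put $q_y=M^{-1}\sum_jq_y^j\in[0,1]$. Changing $\omega_y$ to $\omega_y'$ lowers $X$ by at most $q_y|\omega_y-\omega'_y|$. Translation invariance, the fact that a path meets each antidiagonal once, and Proposition \ref{Prop.Known}(ii) give
\begin{equation}\label{Eq.Infl}
\E q_y\le1/M,\qquad\qquad\E\sum_yq_yA_y\le CN\|A_0\|_3\quad\text{for any i.i.d.\ field }A_y\ge0.
\end{equation}
The field $A$ need not be independent of $\omega$.

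{\bf Step 2.} Write $\omega_y$ as a function of a uniform variable $U_y\in(0,1)$, and let $\mathcal G$ be generated by the first $r$ binary digits of all $U_y$. Let $\omega'_y$ be obtained by resampling the remaining digits. By the conditional Efron--Stein inequality and (\ref{Eq.Infl}),
\begin{equation}\label{Eq.ES}
\E\Var(X\mid\mathcal G)\le CN\|\omega_0-\omega_0'\|_6^2.
\end{equation}
The norm tends to zero as $r\to\infty$, by martingale convergence.

The variable $\tilde X=\E[X\mid\mathcal G]$ is a function of finitely many fair bits. Let $\nabla_{y,i}$ be its change when digit $i$ of $U_y$ is flipped, and let $\omega^i_y$ be the resulting weight. The flip preserves the law, so $\E|\nabla_{y,i}|^p\le2\E[q_y|\omega_y-\omega_y^i|^p]$ for $p=1,2$. By (\ref{Eq.Infl}) and the Cauchy--Schwarz inequality,
\[
\sum_{y,i}\|\nabla_{y,i}\|_2^2\le CrN,\qquad\sum_{y,i}\|\nabla_{y,i}\|_1\le CrN,\qquad\|\nabla_{y,i}\|_1\le CN^{-1/8}.
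\]
Talagrand's inequality \cite[Theorem 1.5]{Tal94} states that
\[
\Var\tilde X\le C\sum_{y,i}\frac{\|\nabla_{y,i}\|_2^2}{1+\log(\|\nabla_{y,i}\|_2/\|\nabla_{y,i}\|_1)}.
\]
Split the sum according to whether the ratio of norms exceeds $N^{1/32}$. This gives $\Var\tilde X\le Cr(N/\log N+N^{15/16})$. Add (\ref{Eq.ES}), and let $N\to\infty$ and then $r\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm.Top}}\label{S4.3}
Let $F^+(s\one,v)$ be the free energy of the paths in $F(s\one,v)$ that never return to the diagonal. Decomposing at the last diagonal vertex gives
\[
G_1(v)=\bigoplus_{1\le t\le m}\big[G_1(t,t)+F^+(t\one,v)\big],\qquad F(s\one,v)=\bigoplus_{s\le t\le m}\big[F(s\one,t\one)+F^+(t\one,v)\big].
\]
As $\gamma>0$, we have $F(s\one,t\one)\le\mu(t-s)+C\Theta(t\one)$. So w.o.p.\ replacing $F$ by $F^+$ changes $\Psi(v)$ by at most $N^{0.1}$. Also $G_1(t,t)=\mu t+N^{1/2}W_N(t/N)+O(N^{0.1})$ for all $t\le N$ w.o.p., and $\bigoplus_t$ differs from $\max_t$ by at most $\log N$. By (\ref{Eq.Loc}) and the asymptotic equicontinuity of $W_N$,
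\begin{equation}\label{Eq.Decomp}
N^{-1/2}\big(G_1(v)-\Psi(v)\big)-W_N(s(m/N))\to0
\end{equation}
in probability, uniformly for $m/N$ in compact subsets of $(\kappa_0,1)$.

Propositions \ref{Prop.Diag} and \ref{Prop.Bulk} now give the finite-dimensional convergence with centering $\E\Psi(v)$ for $t<1$, and $\mu N$ for $t=1$. Since $\Var G_1(v)\le CN$ and the limit is centered, these constants are $\E G_1(v)+o(N^{1/2})$. If (B) holds, then (\ref{Eq.Loc}), the fact that $\kappa_0\in(0,1)$ and a union bound give $\Psi(v)=\ell^*(v)+o(N^{1/2})$ w.o.p., uniformly on the same compact sets. As $\ell^*(v)=N\htop(m/N)$, the functional limit follows from (\ref{Eq.Decomp}).\qed

\section{Disjoint paths near their endpoints}\label{S5}
This section concerns only the full-space model. Fix $k\ge1$ and a point $\kappa\in(0,1)$ where $h$ is differentiable. Let $\xi=(\kappa,1)$ and $\ell(x)=\nabla g(\xi)\cdot x$, so that $\ell\ge g$ on $\R^2_{\ge0}$ and $\ell(\xi)=g(\xi)$. The next definition lets us prove Theorems \ref{Thm.Bot} and \ref{Thm.Airy} together.

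\begin{definition}\label{Def.Small}
A family of random variables $T=T_N(m)\in[0,\infty]$ is {\em small} if both of the following hold.
\begin{enumerate}
\item $\lim_{A\to\infty}\limsup_N\PP(T_N(m_N)>A)=0$ whenever $m_N/N\to\kappa$.
\item If (A) holds, then $N^{-1/3}\max_{|m-\kappa N|\le KN^{2/3}}T_N(m)\to0$ in probability for every $K$.
\end{enumerate}
\end{definition}

The variables $\Theta(0)$ and $\Theta((m,N))$ are small, and so are sums and multiples of small families.

\begin{proposition}\label{Prop.Local}
Let $\eps>0$, and let $\mathcal K\subset\R^2_{\ge0}$ be a closed cone, not necessarily convex, with $\ell>g$ on $\mathcal K\setminus\{0\}$. There is a small $T$ such that the following hold for $v=(m,N)$.
\begin{enumerate}
\item[(a)] $F(\oo,\by)\le\Gf_k(v)-\sum_a\ell(v-y^a)+\eps\tau$ for all $k$-points $\by$ of time $|v|-\tau$, where $\tau\ge T$.
\item[(b)] $F(\by,\vv)\le\Gf_k(v)-\sum_a\ell(y^a)+\eps\tau$ for all $k$-points $\by$ of time $\tau\ge T$.
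\item[(c)] The families in $\Gf_k(v)$ with a vertex $y$ such that $y$ or $v-y$ lies in $\{x\in\mathcal K:|x|\ge T\}$ form a light class.
\end{enumerate}
In (a) and (b) the $k$-points lie in $[1,m]\times[1,N]$.
\end{proposition}

\subsection{Extending the endpoint}\label{S5.1}
Let $R_\eps(u,v)$ be the least $R\in\N\cup\{\infty\}$ such that for each integer $s\ge R$ there is $z\in\Z_{\ge0}^2$ with
\begin{equation}\label{Eq.R}
|z-s\xi|\le\eps s\qquad\text{and}\qquad F_k(u,v+z)\le F_k(u,v)+(kg(\xi)+\eps)s.
\end{equation}

\begin{lemma}\label{Lem.Ext}
(i) Let $v_N/N\to\xi$, and let $U_N\subset\Z^2$ satisfy $\max_{u\in U_N}|u|=o(N)$. Then $\lim_{A\to\infty}\limsup_N\PP(\max_{u\in U_N}R_\eps(u,v_N)>A)=0$.

(ii) The family $R_\eps((k,1),(m,N-k+1))$ is small.
\end{lemma}
\begin{proof}
The argument has three steps. We write $\xi_s=(\lfloor\kappa s\rfloor,s)$.

{\bf Step 1.} By (\ref{Eq.Quad}), moving $u$ to the south-east increases the horizontal increments of $F_k(u,\cdot)$ and decreases its vertical increments. By translation invariance, $f_k$ is therefore concave in each coordinate. So $f_k(y+e_i)-f_k(y)$ lies between the forward and backward difference quotients of $f_k$ over any distance $\lfloor\eta N\rfloor$. Since $f_k=kg+o(N)$ near $N\xi$ and $g$ is differentiable at $\xi$,
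\begin{equation}\label{Eq.Grad}
\lim_{\delta\to0}\limsup_{N\to\infty}\max_{|y-N\xi|\le10\delta N}\big|f_k(y+e_i)-f_k(y)-k\ell(e_i)\big|=0,\qquad i=1,2.
\end{equation}
For fixed $\delta>0$, Lemma \ref{Lem.Shape} shows that w.o.p.\ (\ref{Eq.R}) holds with $z=\xi_s$ for all $s\ge\delta N$, all $u=o(N)$ and all $v=N\xi+o(N)$. It remains to treat $s\le\delta N$, for a $\delta$ of our choice.

{\bf Step 2.} We prove (i). Fix $\eta>0$. Choose $L$ so large that $z=\xi_L$ satisfies
\[
k\ell(z)-f_k(z)<\eta\eps L/2,\qquad|z-L\xi|\le\eps L/2,\qquad kg(z)\le(kg(\xi)+\eps/8)L.
\]
Write $v=v_N$, and for $j\ge0$ define
\[
y_j=v+jz,\qquad y_j'=y_j+z_1e_1,\qquad u_j^\pm=jz\pm\lfloor3\delta N\rfloor\dd,
\]
\[
d_j=\big[F_k(u_j^-,y_j')-F_k(u_j^-,y_j)\big]+\big[F_k(u_j^+,y_{j+1})-F_k(u_j^+,y_j')\big]-F_k(y_j,y_{j+1}).
\]
Increasing $j$ by one translates all these points by $z$, so the sequence $(d_j)$ is stationary. For large $N$ and $jL\le\delta N$ we have $u_j^-\preceq u\preceq u_j^+$ for all $u\in U_N$. By Step 1,
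\begin{equation}\label{Eq.Dom}
F_k(u,y_{j+1})-F_k(u,y_j)\le F_k(y_j,y_{j+1})+d_j.
\end{equation}
Superadditivity and (\ref{Eq.Dom}) give $d_0\ge0$, and hence $d_j\ge0$ almost surely for all $j$. By (\ref{Eq.Grad}) and the choice of $L$, we have $\E d_0\le\eta\eps L/2$ if $\delta$ is small and $N$ is large. The maximal ergodic inequality yields
\[
\PP\Big(\sum_{j<J}d_j>\eps LJ/2\text{ for some }J\ge1\Big)\le\frac{2\E d_0}{\eps L}\le\eta.
\]
Off this event, sum (\ref{Eq.Dom}) and use superadditivity. For all $u\in U_N$ and $JL\le\delta N$ we get
\[
F_k(u,v+Jz)\le F_k(u,v)+F_k(v,v+Jz)+\eps LJ/2.
\]
Given $s\le\delta N$, take $J=\lfloor s/L\rfloor$. If $s\ge\Theta(v)$, then $F_k(v,v+Jz)\le kJg(z)+\eps s/8$. So the vector $Jz$ satisfies (\ref{Eq.R}) once $s\ge\Theta(v)+C$, where $C$ depends on $L$ but not on $N$. Since $\eta$ was arbitrary, (i) follows.

{\bf Step 3.} We prove (ii). By (i), only the second part of Definition \ref{Def.Small} is left. Assume (A), put $u=(k,1)$, and let $v=(m,N-k+1)$ range over $|m-\kappa N|\le KN^{2/3}$. Let $M=\lfloor N^{0.6}\rfloor$. For $M\le s\le\delta N$ and small $\delta$, (\ref{Eq.R}) holds w.o.p.\ with $z=\xi_s$, by (\ref{Eq.Grad}) and Lemma \ref{Lem.Conc}.

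By (A), (\ref{Eq.Corner}) and Lemma \ref{Lem.Conc}, we have $f_k(y)\ge k\ell(y)-C|y|^{0.51}$ for $y$ within bounded distance of the ray through $\xi$. Another application of Lemma \ref{Lem.Conc} shows that w.o.p.\ $F_k(v+\xi_s,v+\xi_M)\ge k\ell(\xi_M-\xi_s)-N^{0.32}$ for all $v$ and all $0\le s\le M$. Set
\[
X_s(m)=N^{-1/3}\big[F_k(u,v+\xi_s)-k\ell(v+\xi_s)\big].
\]
By superadditivity, w.o.p.
\begin{equation}\label{Eq.Slow}
X_s(m)\le X_M(m)+N^{-0.01}\quad\text{for all $m$ and all }0\le s\le M.
\end{equation}
Regard $X_0$ and $X_M$ as functions of $(m-\kappa N)N^{-2/3}\in[-K,K]$. By (A), applied at $N$ and at $N+M$, they converge weakly to the same continuous process. In any joint subsequential limit the two components have the same law, and they are ordered by (\ref{Eq.Slow}), so they coincide. Thus $\max_m|X_M-X_0|\to0$ in probability. By (\ref{Eq.Slow}) again,
\[
N^{-1/3}\max_m\max_{0\le s\le M}\big[F_k(u,v+\xi_s)-F_k(u,v)-kg(\xi)s\big]\to0
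\]
in probability. Hence, for every $\eta>0$, with probability tending to one (\ref{Eq.R}) holds for all $m$ and all $s\ge\eta N^{1/3}$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop.Local}}\label{S5.2}
Since $g$ is homogeneous and differentiable at $\xi$, there is $K\in\N$ such that
\[
g(K\xi+x)\ge Kg(\xi)+\ell(x)-\eps/(4k)\quad\text{for }|x|\le1.
\]
Let $\eps'$ be small in terms of $K$ and $\eps$. Put $u=(k,1)$ and $v'=v-(k-1)e_2$, and suppose that $\tau\ge R_{\eps'}(u,v')+\Theta(v)$. Take $z$ from (\ref{Eq.R}) with $s=K\tau$. If $\by$ has time $|v|-\tau$, then
\[
F([u],\by)+F(\by,[v'+z])\le F_k(u,v'+z)\le F_k(u,v')+(kg(\xi)+\eps')K\tau.
\]
On the other hand, by Lemma \ref{Lem.Shape}(c), the continuity of $g$ and the choice of $K$,
\[
F(\by,[v'+z])\ge kK\tau g(\xi)+\sum_a\ell(v-y^a)-\eps\tau/2.
\]
Subtract these inequalities and use (\ref{Eq.Corner}). The corner weights near $\one$ cancel, and those near $v$ are controlled by Lemma \ref{Lem.Shape}(a). This proves (a), with a threshold that is small by Lemma \ref{Lem.Ext}(ii).

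For (b), rotate the plane by $180^\circ$, which preserves the law of $\omega$, and repeat the argument. The weights at $\by$ are again controlled by Lemma \ref{Lem.Shape}(a). The endpoint being extended is now the fixed corner, and the other endpoint varies with $m$ in a set of diameter $o(N)$. So the threshold is small by Lemma \ref{Lem.Ext}(i).

For (c), note that $(\ell-g)(x)\ge c|x|$ on $\mathcal K$. We may assume that $\eps\le c/4$ and $T\ge\Theta(0)+\Theta(v)$. If $\by$ has time $\tau\ge T$, then $F(\oo,\by)\le\sum_ag(y^a)+\eps\tau$. By (b), if some $y^a$ lies in $\mathcal K$, the families through $\by$ have free energy at most
\[
\Gf_k(v)-\sum_a(\ell-g)(y^a)+2\eps\tau\le\Gf_k(v)-c\tau/2.
\]
There are at most $\tau^k$ such $\by$. After adding a constant to $T$, the total over $\tau\ge T$ is at most $\Gf_k(v)-3$. Vertices in the triangle at $v$ do not lie in $\mathcal K$ for large $N$, because $\xi\notin\mathcal K$. The condition on $v-y$ is handled in the same way using (a).\qed

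\section{Weak convergence of the bottom curves}\label{S6}
We keep the notation $\xi,\ell$ of Section \ref{S5} and write $v=(m,N)$. The remaining theorems will follow from the next statement.

\begin{proposition}\label{Prop.Main}
Fix $k\ge1$. If $\kappa$ is regular, then $|G_{k+1}(v)-G_1(v)-\Gf_k(v)|$ is small. If $\kappa$ is free, then $|G_k(v)-\Gf_k(v)|$ is small.
\end{proposition}

In Sections \ref{S6.1} and \ref{S6.2} we bound these differences by $CT$. Here $T$ is an integer-valued small family that exceeds a large constant, $2\Theta(0)+\Theta(v)$, and the thresholds in our applications of Proposition \ref{Prop.Local}. We may assume that $T\le N^{1/2}$. By Lemma \ref{Lem.Shape}(a), any path segment within distance $T$ of a corner has weight $O(T)$, and there are $e^{O(T)}$ families of such segments.

\subsection{The upper bound}\label{S6.1}
Let $\kappa$ be regular, so that $\gamma>0$ and $c_0=(\ell-g)(\one)>0$. Fix $0<\eps<\min(\gamma,c_0)/20$. Label the paths in $G_{k+1}(v)$ as $\pi_0,\dots,\pi_k$ from south-east to north-west. We extend $\pi_0$ to $v$ by $k$ up steps, which changes its weight by $O(T)$.

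First consider the families in which $\pi_1$ is above the diagonal at all times greater than $T$. After time $T$, the paths $\pi_1,\dots,\pi_k$ see only the environment $\omega$. We drop the requirement that they avoid $\pi_0$, and change their initial segments. This shows that the class has free energy at most
\begin{equation}\label{Eq.Up0}
G_1(v)+\Gf_k(v)+CT.
\end{equation}

In every other family, the last diagonal vertex of $\pi_1$ is $s\one$ with $2s>T$. Let $\by=(y^0,\dots,y^k)$ be the positions at time $2s$. Then $y^1=s\one$, and $y^0$ is below the diagonal. By (\ref{Eq.One}), the part of the family up to time $2s$ contributes at most
\begin{equation}\label{Eq.Up1}
\sum_{a=0}^kg(y^a)+\gamma s+\eps s.
\end{equation}
Afterwards $\pi_1,\dots,\pi_k$ stay above the diagonal, and by Proposition \ref{Prop.Local}(b) they contribute at most
\begin{equation}\label{Eq.Up2}
\Gf_k(v)-\sum_{a=1}^k\ell(y^a)+\eps s.
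\end{equation}
The path $\pi_0$ must return to the diagonal, say first at $t\one$ with $t>s$. By folding, the pieces from $y^0$ to $t\one$ have free energy at most $g(t\one-\hat y^0)+\eps t\le tg(\one)-g(y^0)+\eps t$. Also $S(t\one,v)\le G_1(v)-G_1(t,t)\le G_1(v)-\mu t+\eps t$. Summing over $t>s$, the rest of $\pi_0$ contributes at most
\begin{equation}\label{Eq.Up3}
G_1(v)-g(y^0)-\gamma s+2\eps s+CT.
\end{equation}
The terms $g(y^0)$ and $\gamma s$ cancel in the sum of (\ref{Eq.Up1})--(\ref{Eq.Up3}). Since $\ell\ge g$ and $y^1=s\one$, this sum is at most $G_1(v)+\Gf_k(v)-c_0s+4\eps s+CT$. There are at most $(2s)^k$ choices of $\by$. Thus for every $T'\ge T$, the families with $2s>T'$ have free energy at most
\begin{equation}\label{Eq.Up4}
G_1(v)+\Gf_k(v)+CT-cT'.
\end{equation}
Together with (\ref{Eq.Up0}), this gives $G_{k+1}(v)\le G_1(v)+\Gf_k(v)+CT$.

If $\kappa$ is free, apply the same argument to $G_k(v)$, with no path $\pi_0$. The sum of (\ref{Eq.Up1}) and (\ref{Eq.Up2}) is then at most $\Gf_k(v)-(\ell(\one)-\mu)s+2\eps s$. Since $\ell(\one)>\mu$, taking $\eps$ small gives $G_k(v)\le\Gf_k(v)+CT$.

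\subsection{The lower bound}\label{S6.2}
If $\kappa$ is free, then $\ell>g$ on the cone $\{x_1\ge x_2\}\setminus\{0\}$, by convexity of $\ell-g$. By Proposition \ref{Prop.Local}(c), the families in $\Gf_k(v)$ that stay above the diagonal from time $T$ on have free energy at least $\Gf_k(v)-1$. Their weights in $w$ and $\omega$ differ by $O(T)$, so $G_k(v)\ge\Gf_k(v)-CT$.

Now let $\kappa$ be regular, with $\kappa_1,\kappa_2,\kappa_3$ as in Definition \ref{Def.Reg}. Define
\[
\mathcal N=\{y:\ y_1<\kappa_3y_2\ \text{ and }\ (v-y)_1>\kappa_2(v-y)_2\},\qquad\mathcal I=[T,|v|-T].
\]
Within the rectangle, $\mathcal N$ lies above the diagonal, and $\mathcal N+\dd\subset\mathcal N$.

{\bf Step 1.} The convex function $\ell-g$ vanishes at $\xi$ and is positive at $(\kappa_2,1)$ and $(\kappa_3,1)$. So Proposition \ref{Prop.Local}(c) applies to $\mathcal K=\{x_1\le\kappa_2x_2\}\cup\{x_1\ge\kappa_3x_2\}$. It shows that the families in $\Gf_k(v)$ that lie in $\mathcal N$ at all times in $\mathcal I$ have free energy at least $\Gf_k(v)-1$.

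{\bf Step 2.} We claim that the paths in $G_1(v)$ that avoid $\mathcal N$ at all times in $\mathcal I$ have free energy at least $G_1(v)-1$. Fix $\kappa_*\in(\kappa_0,\kappa_1)$, and put
\[
N'=\lfloor(1-\kappa)N/4\rfloor,\qquad u'=(\lfloor\kappa N\rfloor-\lfloor\kappa_1N'\rfloor,\ N-N').
\]
For large $N$ we have $|u'|>2m$, so all points $y\le v$ of time at least $|u'|$ are above the diagonal. We remove three classes of paths.

The first class consists of the paths that, before their last visit to the diagonal, have a vertex $y$ with $|y|\ge T$ and $y_1<\kappa_3y_2$. Such a vertex belongs to an excursion from $s\one$ to $t\one$ with $s\le\kappa_3t$ and $2t\ge T$. Summing Lemma \ref{Lem.Path}(a) over these $s,t$ shows that the class is light.

The second class consists of the paths that, after their last visit to the diagonal, have a vertex $y$ with $|y|\le|u'|$ and $(v-y)_1\ge\kappa_*(v-y)_2$. For such $y$ we have $\Delta(v-y)\ge cN$. By Lemma \ref{Lem.Path}(b) and (\ref{Eq.LLN}), this class is light w.o.p. Setting $T=\infty$ on the exceptional event keeps $T$ small.

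A path outside these two classes avoids $\mathcal N$ at times in $[T,|u'|]$. Its position $u$ at time $|u'|$ satisfies $u\preceq u'$, since $\kappa_*<\kappa_1$. The third class consists of the paths with $u\preceq u'$ that from time $|u'|$ on meet
\[
U=\{y:\ (v-y)_1>\kappa_2(v-y)_2,\ \ y_1+y_2\le|v|-T\}.
\]
Between $u$ and $v$ the two environments agree, and by (\ref{Eq.Mono}),
\[
F(u,v;U)-F(u,v)\le F(u',v;U)-F(u',v)\le-2.
\]
The last inequality is Proposition \ref{Prop.Local}(c) for one path in the rectangle with corners $u'$ and $v$, with $\kappa_1$ in place of $\kappa$ and the cone $\{x_1\ge\kappa_2x_2\}$. Its threshold is small because $u'$ does not depend on $m$ and $N'$ is proportional to $N$. Summing over $u$ shows that the third class is light, which proves the claim.

{\bf Step 3.} Take a path from Step 2 and a family from Step 1. During $\mathcal I$ they form $k+1$ disjoint paths, and the weights of the upper $k$ paths are the same in $w$ and $\omega$. Discard the parts outside $\mathcal I$, and join the two resulting $(k+1)$-points to the corners as in Section \ref{S2.1}. This map into the families of $G_{k+1}(v)$ is at most $e^{CT}$-to-one, and it changes the weight by at most $CT$. Hence $G_{k+1}(v)\ge G_1(v)+\Gf_k(v)-CT$, and Proposition \ref{Prop.Main} is proved.\qed

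\subsection{Proofs of Theorems \ref{Thm.Bot} and \ref{Thm.Airy}}\label{S6.3}
Apply Proposition \ref{Prop.Main} for $k$ and $k-1$ and subtract, the case $k=0$ being trivial. We find that $|\lambda_{k+1}(v)-\lf_k(v)|$ is small if $\kappa$ is regular, and that $|\lambda_k(v)-\lf_k(v)|$ is small if $\kappa$ is free. The first part of Definition \ref{Def.Small} gives Theorem \ref{Thm.Bot}(a) and (b). The second part gives the two limits in Theorem \ref{Thm.Airy}.

By (\ref{Eq.Up4}) and the lower bound, the families in which $\pi_1$ visits the diagonal after time $T'\ge T$ have free energy at most $G_{k+1}(v)+CT-cT'$. This proves the first statement of Theorem \ref{Thm.Bot}(c). For the second, fix $\eps>0$. By Lemma \ref{Lem.Path} and (\ref{Eq.LLN}), w.o.p.\ the paths in $G_1(v)$ that have an excursion longer than $\eps N$, or whose last diagonal vertex is farther than $\eps N$ from $s(\kappa)N\one$, have free energy at most $G_1(v)-cN$. Repeat the proof of (\ref{Eq.Up0}) with $T'=\lceil N^{2/3}\rceil$ in place of $T$ and with $\pi_0$ restricted to these paths. The resulting class has free energy at most $G_{k+1}(v)-cN+CT'$. Together with the previous bound, this proves the second statement.

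It remains to prove the independence in Theorem \ref{Thm.Airy}. Restrict the paths in $\Gf_k(v)$ to the set $\{|y|\le N^{1/3}\}\cup\{y_1<\kappa_3y_2\}$. By Proposition \ref{Prop.Local}(c), with probability tending to one this changes $\Gf_k(v)$ by at most $1$ for all $|m-\kappa N|\le KN^{2/3}$. For large $N$, this set is disjoint from the set in Proposition \ref{Prop.Diag}. So the rescaled lower curves are asymptotically independent of $W_N$. By Section \ref{S4.3}, the rescaled top curve differs from $W_N(s(\cdot))$ by an error that vanishes in probability.\qed

\subsection{Proof of Theorem \ref{Thm.LG}}\label{S6.4}
For geometric and exponential LPP, $h$ is explicit, and (\ref{Eq.A}) is proved in \cite[Theorem 1.1 and Section 6]{DNV23}. For the log-gamma polymer, (\ref{Eq.A}) is stated for $\kappa=1$ in \cite[Corollary 25.2]{AH23}. We check that the same argument applies to $\kappa\in(0,1)$.

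Here $h(\kappa)=\min_{0<z<2\theta}[-\kappa\psi(z)-\psi(2\theta-z)]$. With $z$ the minimizer, put
\begin{equation}\label{Eq.ab}
a=\Big(-\tfrac12\big[\kappa\psi''(z)+\psi''(2\theta-z)\big]\Big)^{1/3},\qquad b=\frac{\psi'(z)}{2a^2}.
\end{equation}
Implicit differentiation gives $h'(\kappa)=-\psi(z)$ and $h''(\kappa)=-2ab^2<0$. We use three results.
\begin{enumerate}
\item By \cite[Theorem 1.2]{BCD21}, if $m/N\to\kappa$ then $N^{-1/3}(\lf_1(m,N)-Nh(m/N))\Rightarrow a\mathcal A_1(0)$. So for $i=1$ and fixed $t$, the left side of (\ref{Eq.A}) converges to $a(\mathcal A_1(0)-b^2t^2)$.
\item By \cite[Theorem 1.4 and Proposition 1.8]{DW21}, such parabolic one-point control implies that the log-gamma ensembles on the left side of (\ref{Eq.A}) are tight. It also implies that every subsequential limit $\mathcal L$ has the Brownian Gibbs property, with variance $\psi'(z)=2a^2b$.
\item By the main theorem of \cite{AH23}, a Brownian Gibbsian line ensemble $\tilde{\mathcal L}$ of variance $1$, for which $\{\tilde{\mathcal L}_1(t)+2^{-1/2}t^2\}_{t\in\R}$ is tight, has the law of $2^{-1/2}(\mathcal A_i(t)-t^2)$ plus an independent affine function.
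\end{enumerate}
Apply (3) to $2^{-1/2}a^{-1}\mathcal L(t/b)$. We get $\mathcal L_i(t)=a(\mathcal A_i(bt)-b^2t^2)+X+Yt$ in law, with $(X,Y)$ independent of $\mathcal A$. By (1), the characteristic function of $X+Yt$ equals $1$ near the origin for each $t$, so $X=Y=0$. This proves (A).

Condition (B) for the log-gamma polymer follows from the moderate deviation bounds in \cite[Appendix A]{RSS24}. They state that a deviation of $tN^{1/3}$ from the limit shape, with $t\ge1$, has probability at most $2\exp(-c\min(t^{3/2},tN^{1/3}))$ for large $N$, uniformly over compact sets of directions.

Finally, for the diagonal law in the theorem, $2e^{G_1}$ is the partition function of the half-space log-gamma polymer. By \cite[Theorem 6.9]{IMS22}, $\mu=-\psi(\theta+\alpha)-\psi(\theta-\alpha)$, which exceeds $h(1)=-2\psi(\theta)$. The tangent to $h$ through $(1,\mu)$ corresponds to $z=\theta+\alpha$, and it touches $h$ at $\kappa_0=\psi'(\theta-\alpha)/\psi'(\theta+\alpha)$. Theorems \ref{Thm.Top} and \ref{Thm.Airy} now give the result.\qed

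\begin{thebibliography}{DNV23}
\bibitem[AH23]{AH23} A. Aggarwal and J. Huang, Strong characterization for the Airy line ensemble, arXiv:2308.11908.
\bibitem[AD78]{AD78} R. Ahlswede and D. Daykin, An inequality for the weights of two families of sets, their unions and intersections, Z. Wahrsch. Verw. Gebiete 43 (1978).
\bibitem[BR01]{BR01} J. Baik and E. Rains, The asymptotics of monotone subsequences of involutions, Duke Math. J. 109 (2001).
\bibitem[BCD21]{BCD21} G. Barraquand, I. Corwin and E. Dimitrov, Fluctuations of the log-gamma polymer free energy with general parameters and slopes, Probab. Theory Related Fields 181 (2021).
\bibitem[BW23]{BW23} G. Barraquand and S. Wang, An identity in distribution between full-space and half-space log-gamma polymers, arXiv:2108.08737.
\bibitem[BKS03]{BKS03} I. Benjamini, G. Kalai and O. Schramm, First passage percolation has sublinear distance variance, Ann. Probab. 31 (2003).
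\bibitem[dBE52]{dBE52} N. G. de Bruijn and P. Erd\H{o}s, Some linear and some quadratic recursion formulas II, Indag. Math. 14 (1952).
\bibitem[Ciu97]{Ciu97} M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, J. Combin. Theory Ser. A 77 (1997).
\bibitem[CFP12]{CFP12} I. Corwin, P. Ferrari and S. P\'ech\'e, Universality of slow decorrelation in KPZ growth, Ann. Inst. H. Poincar\'e Probab. Statist. 48 (2012).
\bibitem[CH14]{CH14} I. Corwin and A. Hammond, Brownian Gibbs property for Airy line ensembles, Invent. Math. 195 (2014).
\bibitem[DH14]{DH14} M. Damron and J. Hanson, Busemann functions and infinite geodesics in two-dimensional first-passage percolation, Comm. Math. Phys. 325 (2014).
\bibitem[DHS15]{DHS15} M. Damron, J. Hanson and P. Sosoe, Sublinear variance in first-passage percolation for general distributions, Probab. Theory Related Fields 163 (2015).
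\bibitem[DDY26]{DDY26} S. Das, E. Dimitrov and Z. Yang, Pinning in non-critical half-space geometric last passage percolation, arXiv:2603.24616.
\bibitem[DaZ24]{DaZ24} S. Das and W. Zhu, The half-space log-gamma polymer in the bound phase, arXiv:2310.10960.
\bibitem[DNV23]{DNV23} D. Dauvergne, M. Nica and B. Vir\'ag, Uniform convergence to the Airy line ensemble, arXiv:1907.10160.
\bibitem[DW21]{DW21} E. Dimitrov and X. Wu, Tightness of $(H,H^{RW})$-Gibbsian line ensembles, arXiv:2108.07484.
\bibitem[DZ25]{DZ25} E. Dimitrov and Z. Zhou, Curve separation in supercritical half-space last passage percolation, arXiv:2510.07508.
\bibitem[Gin23]{Gin} V. Ginsburg, Pinning, diffusive fluctuations, and Gaussian limits for half-space directed polymer models, arXiv:2312.11439.
\bibitem[IMS22]{IMS22} T. Imamura, M. Mucciconi and T. Sasamoto, Solvable models in the KPZ class: approach through periodic and free boundary Schur measures, arXiv:2204.08420.
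\bibitem[JR20]{JR20} C. Janjigian and F. Rassoul-Agha, Busemann functions and Gibbs measures in directed polymer models on $\Z^2$, Ann. Probab. 48 (2020).
\bibitem[Mar04]{Mar04} J. B. Martin, Limiting shape for directed percolation models, Ann. Probab. 32 (2004).
\bibitem[RS14]{RS14} F. Rassoul-Agha and T. Sepp\"al\"ainen, Quenched point-to-point free energy for random walks in random potentials, Probab. Theory Related Fields 158 (2014).
\bibitem[RSS24]{RSS24} F. Rassoul-Agha, T. Sepp\"al\"ainen and X. Shen, Coalescence and total-variation distance of semi-infinite inverse-gamma polymers, arXiv:2305.10265.
\bibitem[Tal94]{Tal94} M. Talagrand, On Russo's approximate zero-one law, Ann. Probab. 22 (1994).
\bibitem[Zha26]{Zha26} X. Zhang, Bulk directed landscape convergence and phase transitions in half-space models, arXiv:2602.23549.
\bibitem[Zho25]{Z25} Z. Zhou, Uniform convergence of Pfaffian point process to the Airy line ensemble, preprint (2025).
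\end{thebibliography}

\end{document}
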